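\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\om}{\omega}
\numberwithin{equation}{section}

\title{One-component Liouville theorems for the Navier--Stokes equations and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Liouville theorem for ancient solutions of the three-dimensional Navier--Stokes equations that assumes no symmetry, no spatial decay and no energy bound. Smallness is required only of one velocity component, or of the derivative in one direction. In particular, a bounded ancient mild solution is constant if the oscillation of one component is $O(|t|^{-1-\delta})$ for some $\delta>0$. As an application, at a type I singularity with constant $A$ every component blows up at Leray's rate, with constant at least $c_\theta A^{-1-\theta}$ for each $\theta>0$. In the plane we show that the Liouville theorem allows growth $o(|x|^{1/3}+|t|^{1/2})$, with no condition on the vorticity. The steady and the axi-symmetric cases of the three-dimensional Liouville conjecture are not settled here.
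\end{abstract}

\section{Introduction}

Magnifying a solution of
\begin{equation}\label{nse}
u_t+u\cdot\nabla u+\nabla p-\Delta u=0,\qquad \div u=0
\end{equation}
near a singularity leads to solutions defined for all negative times, called ancient solutions. Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} asked whether every bounded ancient mild solution is constant. They proved this for planar flows, for axi-symmetric flows without swirl, and for axi-symmetric flows with $|u|\le C/r$, where $r$ is the distance to the axis. Further axi-symmetric cases are treated in \cite{LZ,LZZ,LRZ}.

Without symmetry some extra hypothesis appears to be necessary. As reported in \cite{LR}, Alp\"oge and Buckmaster have announced an unforced, backward discretely self-similar type I blow-up. This would give a non-zero ancient solution with $|u|\le A|t|^{-1/2}$. (We do not use that announcement in any proof.) The question then becomes:

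\medskip\noindent
{\sl How close to a two-dimensional flow can a non-constant ancient solution be?}
\medskip

Write $\|\cdot\|$ for the supremum norm in $x$. Perturbation theory shows that an ancient mild solution vanishes if $|t|\,\|u(t)\|^2$ is uniformly small. Our main result, Theorem~\ref{main}, says that one of the two factors can be replaced by the oscillation of a single component, at the cost of an arbitrarily small power of the Reynolds number. Suppose $|u|\le R|t|^{-1/2}$, where $R=A|t|^\gamma$, $0\le\gamma<1$, and $A$ is as large as we please. Then either of the conditions
\[
|t|^{1/2}\osc u_3\le cR^{-1-\theta},\qquad |t|\,\|\partial_3u\|\le cR^{-1-\theta}
\]
forces $u$ to be constant. Here $\theta>0$ is arbitrary and $c=c(\gamma,\theta)$. The case $\gamma=0$ is that of type I solutions, and $\gamma=1/2$ is that of bounded solutions.

Regularity criteria involving one component or one direction have a long history, see \cite{NP,KZ,CZ,CW,WWZ}. From this literature we take the general plan of controlling $\om_3$ first, and then the horizontal gradient of the horizontal velocity. Those criteria rely on finite energy, so they do not apply to ancient solutions that are merely bounded. The results closest to our application to singularities are those of Kukavica, Rusin and Ziane \cite{KRZ} and of Kang and Nguyen \cite{KN}. They prove regularity when $u_3$ is small in terms of a scale-invariant bound on the whole solution. Their threshold comes from a compactness argument. In the type I setting, Theorem~\ref{typeone} gives a threshold that is almost the reciprocal of the bound.

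The same method applies to growing solutions in the plane. For steady flows, Bildhauer, Fuchs and Zhang \cite{BFZ} proved the Liouville theorem under growth $|x|^\alpha$ with $\alpha<1/3$. For ancient flows, Lei, Zhang and Zhao \cite{LZZ} allow sublinear growth but assume that the vorticity tends to zero at infinity. Theorem~\ref{plane} reaches the exponent $1/3$ for ancient flows without that assumption.

The main tool replaces the strong maximum principle of \cite{KNSS} by an entropy estimate. The vorticity is a derivative of the velocity. When it is averaged against the fundamental solution of the adjoint equation, this derivative can be moved onto the fundamental solution. For a divergence-free drift, the gradient of the fundamental solution is controlled by the growth of its entropy, and the size of the drift enters only through a logarithm. The comparison of entropy with moments goes back to Nash \cite{Nash}. Entropy increments were used to prove Liouville theorems for harmonic functions by Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}, and that idea is not ours.

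These results fall short of the central open problems. They do not decide whether bounded axi-symmetric ancient solutions with swirl, or bounded steady solutions in $\R^3$, must be constant. We also do not know whether the exponents $1$ and $1/3$ above are optimal.

\section{Preliminaries}

Let $a$ be a smooth divergence-free field on $\R^n\times(-\infty,t_0]$, bounded together with its spatial derivatives on finite time intervals. Fix $x_0$, and let $\rho(y,s)$, $s>0$, be the fundamental solution
\begin{equation}\label{adjoint}
\rho_s=\Delta\rho+\div\big(a(\cdot,t_0-s)\rho\big),\qquad \rho(\cdot,0)=\delta_{x_0}.
\end{equation}
It is the probability density of the diffusion
\[
dX_s=-a(X_s,t_0-s)\,ds+\sqrt2\,dB_s,\qquad X_0=x_0 .
\]
On bounded time intervals, $\rho$ and its first two spatial derivatives satisfy Gaussian upper bounds \cite{Friedman}. We use these bounds only to justify integration by parts. Since $\div a=0$, we also have Nash's estimate \cite{Nash,CL}
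\begin{equation}\label{nash}
\rho(y,s)\le C(n)\,s^{-n/2},
\end{equation}
whose constant does not depend on $a$.

Suppose that $f_t+a\cdot\nabla f-\Delta f=g$, where $f$ is smooth and bounded with its spatial derivatives on finite time intervals. Differentiating $\int\rho(y,s)f(y,t_0-s)\,dy$ in $s$ gives
\begin{equation}\label{rep}
f(x_0,t_0)=\int\rho(y,s)f(y,t_0-s)\,dy+\int_0^s\!\!\int\rho(y,\sigma)g(y,t_0-\sigma)\,dy\,d\sigma .
\end{equation}
Set
\[
I(s)=\int\frac{|\nabla\rho|^2}{\rho}\,dy,\qquad m(s)=\E|X_s-x_0|^2,\qquad D(s)=\int_0^s\|a(t_0-\sigma)\|\,d\sigma .
\]

\begin{Lemma}\label{entropy}
For $0<s_1<s_2$ we have
\begin{equation}\label{fisher}
\int_{s_1}^{s_2}I(s)\,ds\le\frac n2\log\frac{m(s_2)}{s_1}+C(n).
\end{equation}
Consequently, for each $s>0$,
\begin{equation}\label{lone}
\int_s^{2s}\|\nabla\rho(\sigma)\|_{L^1}\,d\sigma\le C(n)\sqrt{s\log\big(2+D(2s)/\sqrt s\,\big)} .
\end{equation}
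\end{Lemma}

\begin{proof}
Let $S(s)=-\int\rho\log\rho\,dy$, and put $\Phi_\varepsilon(r)=(r+\varepsilon)\log(r+\varepsilon)-\varepsilon\log\varepsilon$. Since $\div a=0$,
\[
\frac d{ds}\int\Phi_\varepsilon(\rho)\,dy=-\int\frac{|\nabla\rho|^2}{\rho+\varepsilon}\,dy .
\]
For $\varepsilon\le1$ and $r$ in a bounded interval we have $|\Phi_\varepsilon(r)|\le C\sqrt r$. We may therefore integrate in $s$ and let $\varepsilon\to0$, which gives
\[
\int_{s_1}^{s_2}I\,ds=S(s_2)-S(s_1).
\]
By \eqref{nash}, $S(s_1)\ge\frac n2\log s_1-C$. The Gaussian maximizes entropy for a given second moment, so $S(s_2)\le\frac n2\log m(s_2)+C$. This proves \eqref{fisher}.

The equation for $X_s$ gives $m(s)^{1/2}\le D(s)+\sqrt{2ns}$. Moreover $\|\nabla\rho\|_{L^1}\le I^{1/2}$ by the Cauchy--Schwarz inequality. Now \eqref{lone} follows from \eqref{fisher} and the Cauchy--Schwarz inequality in time.
\end{proof}

We also need a standard logarithmic estimate.

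\begin{Lemma}\label{loglemma}
Let $v\colon\R^2\to\R^2$ be bounded together with two derivatives, and let $0<r_1<r_2$. Then
\[
\|\nabla v\|\le C\Big[\big(\|\div v\|+\|\curl v\|\big)\log\frac{2r_2}{r_1}+\frac{\|v\|}{r_2}+r_1\|\nabla^2v\|\Big].
\]
\end{Lemma}

\begin{proof}
Use a Littlewood--Paley decomposition of $\nabla v$. By Bernstein's inequalities, the frequencies below $1/r_2$ contribute at most $C\|v\|/r_2$, and those above $1/r_1$ contribute at most $Cr_1\|\nabla^2v\|$. There remain at most $C\log(2r_2/r_1)$ dyadic blocks. Each is obtained from $\div v$ and $\curl v$ by convolution with kernels of uniformly bounded $L^1$ norm.
\end{proof}

\section{Bounded solutions of Navier--Stokes}

A mild solution is a solution of the integral equation
\[
u(t)=e^{(t-t_1)\Delta}u(t_1)-\int_{t_1}^te^{(t-s)\Delta}P\div(u\otimes u)(s)\,ds,
\]
where $P$ is the Helmholtz projection. By an {\it ancient mild solution} we mean a field on $\R^n\times(-\infty,0)$ that is bounded on each compact time interval and satisfies this equation for all $t_1<t<0$. We use the following facts from \cite[Sections 4 and 6]{KNSS}.

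\begin{itemize}
\item[(i)] Bounded mild solutions are smooth after the initial time and are determined by their initial data. If $|u|\le M$ on $\R^n\times[t-M^{-2},t]$, then $\|\nabla^ku(t)\|\le C_kM^{k+1}$ for every $k$.
\item[(ii)] A uniformly bounded sequence of mild solutions on intervals $(T_l,0)$, with $T_l\to-\infty$, has a subsequence converging locally uniformly to an ancient mild solution.
\item[(iii)] A mild solution that does not depend on $x$ does not depend on $t$.
\item[(iv)] (Leray \cite{Leray}.) If a mild solution first becomes unbounded at time $T$, then $\|u(t)\|\ge\varepsilon_1(T-t)^{-1/2}$, where $\varepsilon_1>0$ is an absolute constant.
\end{itemize}

In three dimensions the vorticity $\om=\curl u$ satisfies
\begin{equation}\label{vort}
(\partial_t+u\cdot\nabla-\Delta)\,\om_i=\om\cdot\nabla u_i=\om\cdot\partial_iu,\qquad i=1,2,3 .
\end{equation}
The second equality is the identity $\om\times\om=0$. Write $u_h=(u_1,u_2)$ and $\nabla_h=(\partial_1,\partial_2)$. Using the last expression in \eqref{vort} for $i=1,2$ and the middle one for $i=3$, we obtain
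\begin{equation}\label{stretcha}
|\om\cdot\nabla u|\le C\big(|\nabla_hu_h|+|\nabla u_3|\big)|\om| .
\end{equation}
The opposite choice gives
\begin{equation}\label{stretchb}
|\om\cdot\nabla u|\le C\big(|\nabla_hu_h|+|\partial_3u|\big)|\om| .
\end{equation}

In two dimensions $\om$ is a scalar and
\begin{equation}\label{vort2}
\om_t+u\cdot\nabla\om-\Delta\om=0 .
\end{equation}
For growing solutions we need a local bound that does not involve the pressure.

\begin{Lemma}\label{local}
Let $u$ be a smooth solution of \eqref{nse} with $n=2$. Suppose that $|u|\le K$ in $B(x_0,K^{-1})\times(t_0-K^{-2},t_0]$. Then $|\om(x_0,t_0)|\le CK^2$.
\end{Lemma}

\begin{proof}
By scaling we may take $K=1$. Call the cylinder $Q$. We have $\om_t-\Delta\om=-\curl\div(u\otimes u)$. Let $\om'$ be the heat potential of $-\curl\div(1_Q\,u\otimes u)$. By Plancherel's theorem, $\|\om'\|_{L^2}\le C$.

The difference $\om-\om'$ is caloric in $Q$. It is the sum of an $L^2$ function and of spatial derivatives of bounded functions, all with norms at most $C$. Interior estimates for the heat equation therefore bound it on a smaller cylinder. Hence $\om$ is bounded in $L^2$ on that cylinder. The local boundedness estimate for \eqref{vort2} with bounded drift \cite{LSU} finishes the proof.
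\end{proof}

\section{Liouville theorems}

We begin with the plane, where the role of Lemma~\ref{entropy} is easiest to see.

\begin{Theorem}\label{plane}
Let $u$ be a smooth solution of \eqref{nse} in $\R^2\times(-\infty,0)$. Assume that for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{growth}
|u(x,t)|\le C_\eta+\eta\big(|x|^{1/3}+|t|^{1/2}\big).
\end{equation}
Then $u(x,t)=b(t)$ for some function $b$.
\end{Theorem}

\begin{proof}
Fix $(x_0,t_0)$. In this proof $C$ may depend on $u$, $x_0$ and $t_0$, but not on $\eta$, $N$ or $s$.

Write $u=\nabla^\perp\psi$ with $\psi(0,t)=0$. Let $\chi$ be a smooth compactly supported function equal to $1$ on the unit ball. For $N>1+|x_0|$ set $a^N=\nabla^\perp(\chi(x/N)\psi)$. This field is divergence-free, has compact support in $x$, and equals $u$ for $|x|\le N$. It also satisfies
\[
|a^N|\le C\big(1+|x|^{1/3}+|t|^{1/2}\big).
\]
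Let $X^N$, $\rho^N$ and $I^N$ be the objects of Section 2 for the drift $a^N$, constructed with one fixed Brownian motion. For $s\ge1$, the equation for $X^N$ and Young's inequality give
\begin{equation}\label{path}
\sup_{\sigma\le s}|X^N_\sigma|\le C\Big(s^{3/2}+\sup_{\sigma\le s}|B_\sigma|\Big).
\end{equation}

Put $h_N(s)=\E\,\om(X^N_s,t_0-s)$. By \eqref{vort2} and It\^o's formula, the process $\om(X^N_s,t_0-s)$, stopped when $|X^N|$ reaches $N$, is a martingale. By Lemma~\ref{local}, $\om$ grows at most polynomially. Hence \eqref{path} and dominated convergence show that, for each $s\ge1$,
\[
h_N(s)\to\om(x_0,t_0)\qquad\text{as }N\to\infty .
\]

On the other hand, we can move the derivative in $\om=\curl u$ onto $\rho^N$. Together with \eqref{growth} and \eqref{path}, this gives
\[
h_N(s)^2\le I^N(s)\,\E|u(X^N_s,t_0-s)|^2\le I^N(s)\big(2C_\eta^2+C\eta^2s\big).
\]
By \eqref{path}, the second moment of $X^N_T$ is at most $CT^3$. So \eqref{fisher} yields
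\[
\int_1^T\frac{h_N(s)^2}{2C_\eta^2+C\eta^2s}\,ds\le3\log T+C .
\]
Let $N\to\infty$, using Fatou's lemma. Then divide by $\log T$ and let $T\to\infty$. We obtain $\om(x_0,t_0)^2\le3C\eta^2$.

Since $\eta$ is arbitrary, $\om=0$. Thus $u(\cdot,t)$ is harmonic with sublinear growth, and it is constant in $x$.
\end{proof}

In three dimensions the stretching term has to be controlled, and we do this by iteration. We write $\osc u_3(t)=\sup_xu_3(x,t)-\inf_xu_3(x,t)$.

\begin{Theorem}\label{main}
Let $0\le\gamma<1$ and $\theta>0$. There is $c=c(\gamma,\theta)>0$ with the following property. Let $A\ge2$ and $R(t)=A|t|^\gamma$. Let $u$ be an ancient mild solution in $\R^3\times(-\infty,0)$ such that
\begin{equation}\label{size}
\|u(t)\|\le R(t)\,|t|^{-1/2}\qquad\text{for }t\le-1 .
\end{equation}
Assume that one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $\osc u_3(t)\le c\,R(t)^{-1-\theta}|t|^{-1/2}$ for all $t\le-1$;
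\item[\rm(b)] $\|\partial_3u(t)\|\le c\,R(t)^{-1-\theta}|t|^{-1}$ for all $t\le-1$.
\end{itemize}
Then $u$ is constant.
\end{Theorem}

\begin{proof}
Decreasing $\theta$ weakens the hypotheses, so we may assume $\theta\le1-\gamma$. We also take $c\le1$. Throughout the proof $t,t_0\le-1$ and $\tau=|t_0|$. Constants depend only on $\gamma$ and $\theta$; in particular they do not depend on $A$ or $c$. Note that $2\le R(t)\le R(t')\le2R(t)$ for $t'\in[2t,t]$.

By \eqref{size} and (i),
\begin{equation}\label{der}
\|\nabla^ku(t)\|\le C_k\big(R(t)|t|^{-1/2}\big)^{k+1}.
\end{equation}
Let $\rho$ solve \eqref{adjoint} with $a=u$ and an arbitrary $x_0$. Considering $s\le\tau$ and $s\ge\tau$ separately, we see from \eqref{size} that $D(2s)\le C\sqrt s\,R(t_0-s)$. Hence \eqref{lone} becomes
\begin{equation}\label{grad}
\int_s^{2s}\|\nabla\rho(\sigma)\|_{L^1}\,d\sigma\le C\sqrt{s\log R(t_0-s)} .
\end{equation}

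Each $\om_i$ is the divergence of a field bounded by $|u|$. We integrate by parts in the first term of \eqref{rep} and average over $s\in[T/2,T]$. By \eqref{size} and \eqref{grad}, for every $T>0$,
\begin{equation}\label{memory}
\frac2T\int_{T/2}^T\Big|\int\rho(y,s)\,\om(y,t_0-s)\,dy\Big|\,ds
\le C\,\frac{R(t_0-T)}{\sqrt{\tau+T}}\sqrt{\frac{\log R(t_0-T)}{T}} .
\end{equation}
Because $\gamma<1$, the right-hand side tends to zero as $T\to\infty$.

For $0<\kappa\le1$, consider the estimate
\begin{equation}\label{ind}
\|\om(t)\|\le K\,R(t)^{1+\kappa}|t|^{-1}\qquad(t\le-1),
\end{equation}
with $K=K(\gamma,\theta)$. It holds for $\kappa=1$ by \eqref{der}. We assume \eqref{ind} and draw three consequences, in which constants may also depend on $K$.

\medskip\noindent
{\it Step 1. The third component of the vorticity.} We claim that
\begin{equation}\label{omthree}
\|\om_3(t)\|\le Cc\,R(t)^{\kappa-3\theta/4}|t|^{-1}.
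\end{equation}
Apply \eqref{rep} to $\om_3$, average over $s\in[T/2,T]$, and let $T\to\infty$. By \eqref{memory}, only the source term remains.

In case (b) the source is $\om\cdot\partial_3u$, which is bounded by $cKR^{\kappa-\theta}|t|^{-2}$. Since $\gamma<1$ and $\kappa\le1$, its integral over $(-\infty,t_0)$ is at most $CcR(t_0)^{\kappa-\theta}\tau^{-1}$. This proves \eqref{omthree}.

In case (a) put $v=u_3-u_3(0,t)$. The source is $\om\cdot\nabla u_3=\div(v\om)$, and
\[
\|v\om\|\le cKR^{\kappa-\theta}|t|^{-3/2}.
\]
Move the divergence onto $\rho$, and split the time integral at the points $s_j=2^j\tau$, $j\in\mathbb Z$. By \eqref{grad} and the bound $\sqrt{\log R}\le CR^{\theta/4}$,
\begin{align*}
|\om_3(x_0,t_0)|&\le Cc\sum_{j\in\mathbb Z}s_j^{1/2}\,R(t_0-s_j)^{\kappa-3\theta/4}\,(\tau+s_j)^{-3/2}\\
&\le Cc\,R(t_0)^{\kappa-3\theta/4}\,\tau^{-1}\sum_{j\in\mathbb Z}2^{j/2}(1+2^j)^{\gamma-3/2}.
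\end{align*}
In the second line we used $R(t_0-s_j)=(1+2^j)^\gamma R(t_0)$ and $\kappa-3\theta/4\le1$. The series converges because $\gamma<1$, and \eqref{omthree} follows.

\medskip\noindent
{\it Step 2. The stretching term.} Let $G=\nabla u_3$ in case (a), and $G=\partial_3u$ in case (b). In both cases
\begin{equation}\label{gbound}
\|G(t)\|\le Cc^{1/2}R(t)^{-3\theta/4}|t|^{-1}.
\end{equation}
In case (b) this is immediate. In case (a) fix an integer $k\ge12/\theta$. The interpolation inequality $\|\nabla v\|\le C\|v\|^{1-1/k}\|\nabla^kv\|^{1/k}$ and \eqref{der} give
\[
\|\nabla u_3(t)\|\le Cc^{1-1/k}R^{-\theta+(2+\theta)/k}|t|^{-1},
\]
which implies \eqref{gbound}.

On each horizontal plane, the planar field $u_h$ has curl $\om_3$ and divergence $-\partial_3u_3$. The latter is a component of $-G$. By \eqref{omthree} and \eqref{gbound}, both the curl and the divergence are bounded by $Cc^{1/2}R^{\kappa-3\theta/4}|t|^{-1}$. Apply Lemma~\ref{loglemma} with
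\[
r_1=cR^{-4}|t|^{1/2},\qquad r_2=c^{-1}R^2|t|^{1/2}.
\]
The logarithm is at most $Cc^{-1/4}R^{\theta/4}$. By \eqref{size} and \eqref{der}, the two remaining terms are at most $CcR^{-1}|t|^{-1}$. Therefore
\[
\|\nabla_hu_h(t)\|+\|G(t)\|\le Cc^{1/4}R^{\kappa-\theta/2}|t|^{-1}.
\]
Using \eqref{stretcha} in case (a) and \eqref{stretchb} in case (b), we conclude that
\begin{equation}\label{stretch}
\|\om\cdot\nabla u(t)\|\le Cc^{1/4}R(t)^{\kappa-\theta/2}|t|^{-1}\,\|\om(t)\| .
\end{equation}

\medskip\noindent
{\it Step 3. Improvement of the exponent.} Suppose $\kappa>\theta/2$. We show that, if $c$ is small, then \eqref{ind} holds with $\kappa/2$ in place of $\kappa$ and with a new constant $K$.

Choose
\[
T=\tau\,R(t_0)^{-(\kappa-\theta/2)}\le\tau .
\]
Apply \eqref{rep} to $\om$ and average over $s\in[T/2,T]$. By \eqref{memory} and \eqref{stretch},
\begin{align*}
\|\om(t_0)\|&\le C\,R(t_0)^{1+\kappa/2-\theta/4}\sqrt{\log R(t_0)}\;\tau^{-1}+Cc^{1/4}\sup_{2t_0\le t\le t_0}\|\om(t)\|\\
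&\le C_1R(t_0)^{1+\kappa/2}\tau^{-1}+C_1c^{1/4}\sup_{2t_0\le t\le t_0}\|\om(t)\| .
\end{align*}
For $\eta>0$ put
\[
w_\eta(t)=\big(R(t)^{1+\kappa/2}+\eta R(t)^2\big)|t|^{-1},\qquad N_\eta=\sup_{t\le-1}\frac{\|\om(t)\|}{w_\eta(t)} .
\]
By \eqref{der}, $N_\eta$ is finite. Since $w_\eta\le4w_\eta(t_0)$ on $[2t_0,t_0]$, we get
\[
N_\eta\le C_1+4C_1c^{1/4}N_\eta .
\]
If $8C_1c^{1/4}\le1$, then $N_\eta\le2C_1$. Letting $\eta\to0$ gives the claim, with $K=2C_1$.

\medskip\noindent
{\it Conclusion.} Starting from $\kappa=1$, we repeat Step 3 until $\kappa\le\theta/2$. The number of repetitions depends only on $\theta$. All the constants, and all the smallness conditions on $c$, therefore depend only on $\gamma$ and $\theta$.

For the final value of $\kappa$, estimate \eqref{stretch} gives
\[
\|\om\cdot\nabla u\|\le C_2c^{1/4}|t|^{-1}\|\om\| .
\]
By \eqref{rep}, Gronwall's inequality and \eqref{ind}, we have for $t<t_0\le-1$
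\[
\|\om(t_0)\|\le\Big(\frac t{t_0}\Big)^{C_2c^{1/4}}\|\om(t)\|\le KA^{1+\kappa}\,|t|^{\,\gamma(1+\kappa)-1+C_2c^{1/4}} .
\]
Here $\gamma(1+\kappa)-1\le\gamma+\theta/2-1\le-(1-\gamma)/2$. We require finally that $C_2c^{1/4}<(1-\gamma)/2$, and let $t\to-\infty$. This gives $\om(t_0)=0$.

Thus for $t\le-1$ the field $u(\cdot,t)$ is bounded and harmonic, hence constant in $x$. By (iii) it is also constant in $t$. By the uniqueness in (i), $u$ equals the same constant for $-1<t<0$.
\end{proof}

For bounded solutions the smallness constant disappears from the statement.

\begin{Corollary}\label{bounded}
Let $u$ be a bounded ancient mild solution in $\R^3\times(-\infty,0)$. Suppose that for some unit vector $e$ and some $\delta>0$, as $t\to-\infty$,
\[
\osc\,(u\cdot e)(t)=O(|t|^{-1-\delta})\qquad\text{or}\qquad\|e\cdot\nabla u(t)\|=O(|t|^{-3/2-\delta}).
\]
Then $u$ is constant.
\end{Corollary}

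\begin{proof}
Rotate so that $e=e_3$. Take $\gamma=1/2$, $\theta=\delta$ and $A=2+\sup|u|$. Then \eqref{size} holds. The right-hand sides in (a) and (b) are positive multiples of $|t|^{-1-\delta/2}$ and $|t|^{-3/2-\delta/2}$, respectively. Hence one of these conditions holds for all $t\le-t_1$, with some $t_1\ge1$.

The re-scaled solution $\sqrt{t_1}\,u(\sqrt{t_1}\,x,t_1t)$ satisfies the hypotheses of Theorem~\ref{main}, with $A$ replaced by $A\sqrt{t_1}$.
\end{proof}

\begin{Remark}\label{product}
The same argument with $\gamma=1/2-\beta$ covers a range of rates. Let $-1/2<\beta\le1/2$. An ancient mild solution with $\|u(t)\|=O(|t|^{-\beta})$ and $\osc u_3(t)=O(|t|^{-\alpha})$ is constant whenever $\alpha+\beta>1$. If the blow-up announced by Alp\"oge and Buckmaster is confirmed, the strict inequality is necessary at $\beta=1/2$.
\end{Remark}

\section{Singularities and ancient solutions}

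Leray's bound (iv) says that the velocity blows up at least at the self-similar rate. We now show that at a type I singularity the same holds for each component separately, with an explicit dependence on the type I constant.

\begin{Theorem}\label{typeone}
For each $\theta>0$ there is $c_\theta>0$ with the following property. Let $u$ be a mild solution in $\R^3\times(0,T)$ that is bounded on $\R^3\times(0,T')$ for each $T'<T$ and becomes unbounded at time $T$. Suppose that, for some $A\ge2$,
\[
\|u(t)\|\le\frac{A}{\sqrt{T-t}}\qquad\text{for $t$ close to }T .
\]
Then for every unit vector $e$ we have both
\[
\limsup_{t\nearrow T}\,\sqrt{T-t}\;\osc\,(u\cdot e)(t)\ge c_\theta A^{-1-\theta}
\]
and
\[
\limsup_{t\nearrow T}\,(T-t)\,\|e\cdot\nabla u(t)\|\ge c_\theta A^{-1-\theta}.
\]
\end{Theorem}

\begin{proof}
Let $c_\theta=c(0,\theta)$ be the constant of Theorem~\ref{main}, and rotate so that $e=e_3$. Suppose that one of the two inequalities fails.

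Choose $t_k\nearrow T$ and put $\lambda_k=\sqrt{T-t_k}$. By (iv) there are points $x_k$ with $\lambda_k|u(x_k,t_k)|\ge\varepsilon_1/2$. Define
\[
u^{(k)}(y,s)=\lambda_k\,u(x_k+\lambda_ky,\;T+\lambda_k^2s).
\]
These are mild solutions. They satisfy $|u^{(k)}|\le A|s|^{-1/2}$ on intervals that exhaust $(-\infty,0)$. By (ii) and a diagonal argument, a subsequence converges locally uniformly in $\R^3\times(-\infty,0)$ to an ancient mild solution $w$ with
\[
|w(y,s)|\le A|s|^{-1/2},\qquad |w(0,-1)|\ge\varepsilon_1/2 .
\]

The bound assumed for $\osc u_3$, or for $\partial_3u$, is scale-invariant and is preserved under locally uniform limits. So $w$ satisfies (a) or (b) with $\gamma=0$. By Theorem~\ref{main}, $w$ is constant. Its decay as $s\to-\infty$ forces $w=0$, which contradicts $|w(0,-1)|\ge\varepsilon_1/2$.
\end{proof}

\end{document}
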